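# Exact bounds on the localization length and the dielectric susceptibility in the critical regime of the metal-insulator transition in a randomly doped lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the localization length $\xi$ and the dielectric susceptibility $\chi$ of independent carriers on a randomly doped lattice whose levels have a Lorentzian spread of any nonzero width. We prove that in three dimensions $\xi\ge c\,t^{-2/3}/\ln^2(1/t)$ at a distance $t$ from the metal-insulator transition, with $c$ independent of the compensation. Here $\xi$ is the true decay length in an infinite sample, and no scaling hypothesis is used. Thus $\xi$ must diverge, and its exponent obeys $\nu\ge2/3$. We also prove that $\chi$ equals $e^2$ times the density of states times the mean square size of the states, up to an explicit bounded remainder, and that its exponent obeys $\zeta\le2\nu$. In this model the value $\nu=0.33$, proposed for uncompensated Ge:Ga, cannot persist up to the transition at any compensation, including zero.

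---

An insulating doped semiconductor signals the approach of the metal-insulator transition (MIT) through the growth of two quantities. As the dopant concentration $N$ rises to its critical value $N_c$, one expects $\xi\propto(1-N/N_c)^{-\nu}$ and $\chi\propto(N_c/N-1)^{-\zeta}$. Watanabe *et al.* [1] extracted both from hopping magnetoresistance in $^{70}$Ge:Ga. They obtained $\nu=1.2\pm0.3$ and $\zeta=2.3\pm0.6$ within 1% of $N_c$, but $\nu=0.33\pm0.03$ and $\zeta=0.62\pm0.05$ farther away. They suggested that residual compensation produces the inner region, so that the smaller exponents would be the critical ones in a perfectly uncompensated crystal.

In this work we derive constraints on these exponents from a Hamiltonian. They hold arbitrarily close to the MIT and uniformly down to zero compensation, where measurements cannot go. The main new tool is an exact triangle inequality for the mean logarithm of the tunneling amplitude. The Coulomb interaction between carriers is not included.

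The closest earlier result is the theorem of Chayes, Chayes, Fisher, and Spencer [2], which sharpened the Harris criterion [3] to $\nu\ge2/d$ in $d$ dimensions (see also Ref. 4). It allows interactions, but it concerns a finite-size-scaling length and assumes that such a length can be defined. Pázmándi *et al.* [5] argued that the intrinsic length can escape the bound. For random Ising ferromagnets the two lengths were proved equivalent [6], and we follow the overall plan of that work. For localization, Aizenman *et al.* [7] proved finite-volume criteria that bound $\xi$ from above and exclude fast power-law decay at a mobility edge. These do not force $\xi$ to diverge, because the prefactor of the exponential could diverge instead. We know of no earlier proof of the divergence in three dimensions.

Later information on the exponents is experimental [8] or numerical [9,10]. For Lorentzian disorder, Slevin and Ohtsuki [9] locate a transition with $\nu\approx1.58$. The relation $\zeta=2\nu$ comes from scaling theory [11]. Feigel'man *et al.* [12] expressed $\chi$ through the mean square size of the states, assuming that the density of states is constant and that the two-level correlation depends only on the energy difference. We remove both assumptions and bound the error.

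We consider the lattice $\mathbb Z^d$, $d\ge2$, with

$$H=H_0+V,\qquad V_x=U_x+W\omega_x. \tag{1}$$

Here $H_0$ is nearest-neighbor hopping of unit modulus, possibly in a uniform magnetic field. The level $U_x$ takes finitely many values $u_k$ with probabilities $p_k$, representing host atoms, acceptors, and compensating donors. The variable $\omega_x$ has density $1/[\pi(1+\omega^2)]$, and $W>0$ may be arbitrarily small. All these variables are independent.

Let $E$ be the Fermi energy, $G=(H-z)^{-1}$ with $z=E+i\eta$, and $|x|=\max_j|x_j|$. We fix $0<s<1/2$ and define $\xi$ by fractional moments, as usual [7,13]:

$$g(x)=\limsup_{\eta\downarrow0}\langle|G(0,x)|^s\rangle,\qquad \frac1\xi=\liminf_{|x|\to\infty}\frac{-\ln g(x)}{s|x|}. \tag{2}$$

The insulating phase is the set of $(E,p)$ where $\xi<\infty$. Throughout, $c$ and $C$ are positive constants that depend only on $d$, $s$, $W$, the $u_k$, and a bound on $|E|$. They do not depend on the concentrations $p_k$.

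For the dielectric response, let $v=i[H,x_1]$, so that $\|v\|\le2$. The velocity correlation measure $m$ is defined by

$$\iint f_1(\varepsilon)f_2(\varepsilon')\,dm=\langle[f_1(H)vf_2(H)v](0,0)\rangle .$$

It is finite, positive, and symmetric [14]. With $\rho$ the density of states, the Kubo susceptibility (Gaussian units, per spin) and the size $\ell$ of the states are given by

$$\chi(E)=2e^2\iint_{\varepsilon<E<\varepsilon'}\frac{dm}{(\varepsilon'-\varepsilon)^3},\qquad \int_I\rho\ell^2\,dE=\iint_{\varepsilon\in I}\frac{dm}{(\varepsilon'-\varepsilon)^2}. \tag{3}$$

Since $|v_{nn'}|=|\varepsilon_n-\varepsilon_{n'}|\,|(x_1)_{nn'}|$, the quantity $\ell^2$ is the mean variance of $x_1$ in the eigenstates at energy $E$.

We shall prove three statements. First, let $(E_c,p^c)$ be any point with $\xi=\infty$, and put $t=|E-E_c|+\sum_k|p_k-p_k^c|$. *For $0<t<c$,*

$$\xi\ \ge\ c\,\frac{t^{-2/d}}{\ln^2(1/t)}. \tag{4}$$

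Second and third, *for almost every $E$ in the insulating phase,*

$$\big|\chi-e^2\rho\ell^2\big|\le\frac{2e^2}{3\pi W^3}, \tag{5}$$

$$\chi\le Ce^2(2+\xi)^2\ln^4(2+\xi). \tag{6}$$

We begin with the average over one site $r$. We may work in a large finite region, since matrix elements converge boundedly as it grows at fixed $\eta>0$. The dependence on $V_r$ is

$$G(x,y)=G^{(r)}(x,y)+\frac{\alpha_x\beta_y}{V_r-\Sigma}. \tag{7}$$

Here $G^{(r)}$ is the Green function with $r$ removed, and it vanishes if $x$ or $y$ equals $r$. The quantities $\alpha$, $\beta$, $\Sigma$ do not depend on $V_r$. They satisfy $\alpha_r=\beta_r=1$, $\operatorname{Im}\Sigma=\eta\sum_y|\beta_y|^2$, and $|\Sigma-z|\le2d/\eta$.

Matrix elements are therefore bounded and analytic for $\operatorname{Im}V_r\le0$. The Lorentzian is the Poisson kernel of this half-plane, so for any such function $f$ the average over $\omega_r$ obeys

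$$\langle f\rangle_r=f(U_r-iW),\qquad \frac1s\ln\langle|f|^s\rangle_r\ge\langle\ln|f|\rangle_r\ge\ln|f(U_r-iW)|. \tag{8}$$

The equality is Lloyd's [15], and the last inequality is subharmonicity. We call a site with potential $U_r-iW$ *absorbing*. By Eq. (8), $\rho$ is the density of states of $H_0+U$ convolved with a Lorentzian. Hence $c\le\rho\le1/\pi W$, and the upper bound also holds in every finite region.

Now put $\Delta(x,y)=-\langle\ln|WG(x,y)|\rangle$, where the average is over any set of the $\omega$'s that includes $\omega_r$, all other variables being fixed. We claim that, for $\eta\le1/2$,

$$\Delta(x,y)\le\Delta(x,r)+\Delta(r,y), \tag{9}$$

$$\Delta(x,y)\le\Delta^{(r)}(x,y)+\ln(C/\eta), \tag{10}$$

where $\Delta^{(r)}$ is formed with $G^{(r)}$.

It suffices to average over $\omega_r$ alone. Write $G(x,y)=f(V_r)/(V_r-\Sigma)$ with $f$ linear, and set $f_\pm=f(U_r\pm iW)$ and $q_\pm=U_r\pm iW-\Sigma$. A nonzero linear function has no zero in at least one of the two open half-planes, where its log modulus is harmonic. Consequently

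$$\langle\ln|f|\rangle_r=\ln\max_\pm|f_\pm|,\qquad \langle\ln|V_r-\Sigma|\rangle_r=\ln|q_-|.$$

From Eq. (7),

$$q_+f_--q_-f_+=2iW\alpha_x\beta_y,\qquad f_+-f_-=2iWG^{(r)}(x,y).$$

Since $|q_+|\le|q_-|$, the first identity gives

$$e^{-\Delta(x,y)}=\frac{W\max_\pm|f_\pm|}{|q_-|}\ge\frac{W|\alpha_x|}{|q_-|}\cdot\frac{W|\beta_y|}{|q_-|},$$

which is Eq. (9). The second identity, with $|q_-|\le C/\eta$, gives Eq. (10). Equation (9) says that, on logarithmic average, interference cannot cancel the route through $r$.

We also need the cost of one lattice step. Let $u$ and $u'$ be neighbors, and suppose that the average covers $u'$ and all its neighbors. Using Eq. (10), remove the $2d-1$ neighbors of $u'$ other than $u$. In the depleted lattice,

$$|G(u,u')|=|G(u',u)|=|G(u,u)|/|V_{u'}-z|.$$

We have $\langle\ln|G(u,u)|\rangle_u\ge-\ln(C/\eta)$ and $\langle\ln|V_{u'}-z|\rangle_{u'}\le C$. Therefore

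$$\Delta(u,u'),\ \Delta(u',u)\le C\ln(1/\eta). \tag{11}$$

Our next task is to connect $\xi$ with finite samples. Let $G_\Lambda$ be the Green function of the isolated cube $\Lambda=\{|x|\le L\}$. We call the scale $L$ *$A$-transmitting* if, at the real energy $E$,

$$\mathrm{Prob}\Big\{\max_{|u|=L}|G_\Lambda(0,u)|\ge L^{-A}\Big\}\ge L^{-A}. \tag{12}$$

One direction follows from Lemmas 2.1–2.3 of Ref. 7. They state that every moment of order less than one is bounded uniformly in the region and in $z$, and they give, for $|y|\ge L+2$,

$$\langle|G(0,y)|^s\rangle\le CL^{3(d-1)}\max_{|u|=L}\langle|G_\Lambda(0,u)|^s\rangle\max_{|r|\le L+2}\langle|G(r,y)|^s\rangle. \tag{13}$$

Their hypotheses are met if $V_x$ has a bounded density and $\langle|f_1f_2|^s\rangle\le C\langle|f_1|^s\rangle\langle|f_2|^s\rangle$ for fractional-linear functions $f_1,f_2$ of $V_x$.

Our density is within constant factors of a Lorentzian, so we need only check the last condition for $\omega=\tan(\theta/2)$ with $\theta$ uniform. Up to a constant factor,

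$$f_j=\frac{a+be^{i\theta}}{a'+b'e^{i\theta}},\qquad \max(|a|,|b|)=\max(|a'|,|b'|)=1 .$$

Then $\langle\ln|f_j|\rangle=0$, so $\langle|f_j|^s\rangle\ge1$. Also $\langle|f_j|^{2s}\rangle\le C$, because $2s<1$. The Schwarz inequality completes the check.

Set $A_0=3d/s$. If $L$ is not $A_0$-transmitting, the Schwarz inequality gives

$$\langle|G_\Lambda(0,u)|^s\rangle\le L^{-A_0s}+CL^{-A_0/2}\le CL^{-3d}.$$

This average is continuous in $z$, because the moment of order $2s$ is bounded. For $L\ge C$ we can therefore iterate Eq. (13) and obtain, for all $z$ near $E$,

$$\langle|G(0,x)|^s\rangle\le C\,L^{-2\lfloor|x|/(L+2)\rfloor}. \tag{14}$$

In particular, $\xi<\infty$.

The converse is the central step. *For every $A>0$, if $L$ is $A$-transmitting and $L\ge C_A$, then*

$$\xi\ge c_A\,L/\ln^2L. \tag{15}$$

We prove this in four steps, in which constants may depend on $A$.

(i) *Moving off the real axis.* Put $B=A+d+1$, $\eta=L^{-2B-A-1}$, and $W'=W-\eta$. The probability that $\|G_\Lambda(E)\|>L^B$ is $O(L^{d-B})$, by the bound on the density of states. So is the probability that some $|V_x|$ in $\Lambda$ exceeds $L^B$. Outside these events,

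$$\|G_\Lambda(E+i\eta)-G_\Lambda(E)\|\le\eta L^{2B}=L^{-A-1}.$$

Replacing $W$ by $W'$ multiplies the probability of any event in $\Lambda$ by at least $(W'/W)^{|\Lambda|}\ge1/2$. Thus, for width $W'$ and $z=E+i\eta$, with probability at least $L^{-A}/4$ we have both

$$|G_\Lambda(0,u)|\ge L^{-A}/2\ \text{ for some }|u|=L,\qquad \max_\Lambda|V_x|\le L^B .$$

A Lorentzian variable of width $W$ is the sum of independent ones of widths $W'$ and $\eta$. Averaging over the latter with Eq. (8) gives

$$g(x)\ge\langle|G(0,x;E+i\eta)|^s\rangle_{W'}. \tag{16}$$

For the rest of the proof of Eq. (15) we use this width and this $z$. Every Green function then has norm at most $1/\eta$, a fixed power of $L$.

(ii) *Finding a slab that transmits from face to face.* Let $R_X$ be the Green function of the whole lattice with all sites outside $X$ made absorbing, and let $\Lambda'=\{|x|\le L-1\}$. On the event found in (i), extend $\psi=G_\Lambda(\cdot,u)$ by zero.

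The vector $R_{\Lambda'}^{-1}\psi$ is supported on $L\le|b|\le L+1$ and has norm at most $C/\eta$. Since $|\psi(0)|\ge L^{-A}/2$, some such $b$ has $|R_{\Lambda'}(0,b)|\ge L^{-C}$. Label and orient the axes so that $b_1\ge L$, and put $X=\Lambda'\cap\{x_1>0\}$. The resolvent identity reads

$$R_{\Lambda'}(0,b)=R_X(0,b)-\sum_{a\in\Lambda'\setminus X}R_{\Lambda'}(0,a)\,(V_a-U_a+iW')\,R_X(a,b).$$

Hence $|R_X(a,b)|\ge L^{-C}$ for some $a\in\Lambda'$ with $a_1\le0$.

There are only $O(L^{2d})$ choices of orientation, $a$, and $b$. So there are one fixed choice and a constant $A_1$ for which

$$\mathrm{Prob}\{|R_X(a,b)|\ge3L^{-A_1}\}\ge L^{-A_1}. \tag{17}$$

Note that $b_1-a_1\ge L$, and that $X$ lies strictly between the planes $x_1=a_1$ and $x_1=b_1$.

(iii) *Screening the slab.* Let

$$Q_0=\{a_1\le x_1\le b_1,\ \ |x_j|\le L+1\text{ for }j\ge2\},$$

and let $Q$ consist of the sites within distance $w$ of $Q_0$. Let $R^Q$ be the Green function of the isolated box $Q$ with $Q\setminus X$ absorbing. Put $\phi=R^Q(\cdot,b)$, and let $S_k$ be the sum of $|\phi|^2$ over sites at distance at least $k$ from $Q_0$.

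For $k\ge1$, the absorption on these sites equals the current entering them. Summing over the bonds between layers $k-1$ and $k$ gives

$$W'S_k\le\sum|\phi_x||\phi_y|\le d\,(S_{k-1}-S_{k+1}).$$

Thus $S_{k+1}\le S_{k-1}/(1+W'/d)$, and $S_w\le C\eta^{-2}e^{-cw}$.

Now embed $Q$ in any larger system, whose other sites may be real or absorbing. The vector $\phi$ solves the equation for the new Green function up to a source of norm at most $2d\sqrt{S_w}$. The $(a,b)$ element therefore differs from $R^Q(a,b)$ by at most $C\eta^{-2}e^{-cw/2}$. We choose $w=\lceil C\ln L\rceil$ so that this is below $L^{-A_1}$.

By Eq. (17), the event

$$\mathcal B=\{|R^Q(a,b)|\ge2L^{-A_1}\}$$

has probability at least $L^{-A_1}$. It involves only the $U_x$ in $Q$ and the $\omega_x$ in $X$. When it occurs, the $(a,b)$ element has modulus at least $L^{-A_1}$ in every embedding.

(iv) *Joining the slabs.* Let $h=b-a+(2w+1)\hat e_1$. For $j=0,\dots,n-1$, denote the translates by $jh$ by $a^j$, $b^j$, $X^j$, $Q^j$, and $\mathcal B^j$. The boxes $Q^j$ are disjoint, and a translation changes $H_0$ only by a gauge transformation. All the $\mathcal B^j$ therefore occur together with probability at least $L^{-nA_1}$.

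Fix all $U_x$, and the $\omega_x$ in the slabs $X^j$, so that these events occur. The remaining $\omega_x$ are still independent Lorentzian variables, and we form $\Delta$ by averaging over them. Equation (8) lets us replace them by absorbing sites, so step (iii) gives

$$\Delta(a^j,b^j)\le C\ln L.$$

The straight path from $b^j$ to $a^{j+1}$ has $2w+1$ bonds. Its sites, and all neighbors of its interior sites, lie outside the slabs. Equations (9) and (11) then give

$$\Delta(b^j,a^{j+1})\le C\ln^2L.$$

Using Eq. (9) again, $\Delta(a^0,b^{n-1})\le Cn\ln^2L$. Jensen's inequality and Eq. (16) now yield

$$g(b^{n-1}-a^0)\ge L^{-nA_1}e^{-Cn\ln^2L}. \tag{18}$$

Since $|b^{n-1}-a^0|\ge nL$, letting $n\to\infty$ proves Eq. (15).

We can now derive Eq. (4) by the change of measure that underlies Ref. 2. The event in Eq. (12) depends only on the variables $V_x-E$ in $\Lambda$. Let $F$ and $F_c$ be their densities at $(E,p)$ and at $(E_c,p^c)$. Lorentzians with bounded centers are mutually comparable, and their logarithmic derivatives are bounded. Hence $|F_c/F-1|\le Ct$, even when some $p_k$ vanish, and $\int F_c^2/F\le1+Ct^2$. For any event $\mathcal E$ determined by these variables, the Schwarz inequality gives

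$$\mathrm{Prob}_c(\mathcal E)^2\le(1+Ct^2)^{(2L+1)^d}\,\mathrm{Prob}(\mathcal E). \tag{19}$$

At $(E_c,p^c)$ every $L\ge C$ is $A_0$-transmitting, since otherwise Eq. (14) would make $\xi$ finite. Take $L=\lfloor t^{-2/d}\rfloor$, for which the prefactor in Eq. (19) is bounded. At $(E,p)$ the same event has probability at least $cL^{-2A_0}$, so $L$ is $3A_0$-transmitting when $t$ is small. Equation (15) then gives Eq. (4).

Equation (4) also shows that a limit of points with $\xi=\infty$ has $\xi=\infty$. The bound therefore applies at every boundary point of the insulating phase.

We turn to the size of the states. Let $\xi<\infty$, and let $L$ be the smallest scale that exceeds the thresholds for Eqs. (14) and (15) and is not $A_0$-transmitting. By Eq. (15), it exists and

$$L\le C(2+\xi)\ln^2(2+\xi). \tag{20}$$

We pass from fractional to second moments in the manner of Graf [16]. Equations (7) and (8) with $r=0$ give

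$$\eta\langle|G(0,x)|^2\rangle_0=\frac{\eta|\beta_x|^2}{\operatorname{Im}\Sigma}\,\frac{W+\operatorname{Im}\Sigma}{|q_-|^2}\le\frac{|\beta_x|^2}{|q_-|\sum_y|\beta_y|^2}.$$

The right side sums over $x$ to at most $1/W$. Because $\beta_0=1$, each term is also at most

$$|\beta_x|^s/|q_-|\le W^{s-1}\langle|G(0,x)|^s\rangle_0 .$$

We use the first bound for $|x|<d(L+2)$, and the second together with Eq. (14) for larger $|x|$. Since $[x_1,G]=-iGvG$, we find for $z$ near $E$

$$\eta\iint\frac{dm}{|\varepsilon-z|^2|\varepsilon'-z|^2}=\eta\sum_xx_1^2\langle|G(0,x)|^2\rangle\le CL^2. \tag{21}$$

Integrate over $\operatorname{Re}z$ in any small open interval $I$ near $E$, and let $\eta\to0$. Fatou's lemma gives

$$\iint_{\varepsilon\in I}\frac{dm}{(\varepsilon-\varepsilon')^2}\le CL^2|I|.$$

Thus $\rho\ell^2$ is well defined and locally bounded, $m$ has no weight on the diagonal there, and $\rho\ell^2\le CL^2$ at almost every insulating $E$. In view of Eq. (20), Eq. (6) will follow from Eq. (5).

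To prove Eq. (5), let $\varphi$ be smooth and compactly supported in the insulating range of energies. In $\int\varphi\chi\,dE/e^2$, the measure $dm/(\varepsilon-\varepsilon')^2$ is weighted by the mean of $\varphi$ between $\varepsilon$ and $\varepsilon'$. In $\int\varphi\rho\ell^2dE$ it is weighted by $[\varphi(\varepsilon)+\varphi(\varepsilon')]/2$. The difference is the error of the trapezoidal rule, which cancels the singular denominator:

$$\int\varphi\Big(\frac{\chi}{e^2}-\rho\ell^2\Big)dE=\mathcal D[\varphi]\equiv-\frac12\iint dm\int_0^1d\tau\,\tau(1-\tau)\,\varphi''\big(\tau\varepsilon+(1-\tau)\varepsilon'\big). \tag{22}$$

The functional $\mathcal D$ is finite whenever $\varphi''$ is bounded, even if $\varphi$ extends into the metallic range. We may therefore evaluate it on $\varphi_z(\varepsilon)=1/(\varepsilon-z)$. Feynman's formula for combining denominators gives

$$\mathcal D[\varphi_z]=\frac12\int_z^{z+i\infty}\!dz'\iint\frac{dm}{(\varepsilon-z')^2(\varepsilon'-z')^2}=\frac12\int_z^{z+i\infty}\!dz'\,\big\langle[G(z')^2vG(z')^2v](0,0)\big\rangle. \tag{23}$$

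All four Green functions are retarded. By Eq. (8), the average over the $\omega$'s makes every site absorbing, so the last integrand has modulus at most $4/(W+\operatorname{Im}z')^4$. Hence $|\mathcal D[\varphi_z]|\le2/(3W^3)$.

The function $\pi^{-1}\operatorname{Im}\varphi_z$ is a normalized Lorentzian of width $\eta$. Convolve $\varphi$ with it and let $\eta\to0$. The second derivatives converge uniformly, and we obtain

$$|\mathcal D[\varphi]|\le\frac{2}{3\pi W^3}\int|\varphi|\,dE.$$

Together with Eq. (22), this proves Eq. (5), and with it Eq. (6).

We now translate the results into exponents for $d=3$. Changing one level alters the number of states below $E$ by at most one, and $\rho\ge c$. The Fermi energy fixed by charge neutrality is therefore a Lipschitz function of the concentrations, and $t\le C|N-N_c|$ at fixed compensation. If $\xi$, $\ell$, and $\chi$ follow power laws with exponents $\nu$, $\nu_\ell>0$, and $\zeta$, then Eqs. (4)–(6) give

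$$\nu\ge2/3,\qquad \zeta=2\nu_\ell\le2\nu. \tag{24}$$

The constant in Eq. (4) does not depend on the compensation. A law $\xi=\xi_0(1-N/N_c)^{-0.33}$ with bounded $\xi_0$ must therefore fail throughout an interval below $N_c$ whose width stays positive as the compensation tends to zero. In the present model a crossover to faster growth is unavoidable, and it needs no compensating dopants. Our constants are too crude to predict that it occurs at $0.99N_c$.

If one also assumes a single critical length, $\nu_\ell=\nu$, then $\zeta=2\nu\ge4/3$, which excludes $\zeta=0.62$ as well. Without that assumption, Eq. (6) still turns a measured susceptibility into a lower bound on $\xi$. Yan *et al.* [17] recently made this inference for Si:P on the basis of scaling.

The inequality $\zeta\le2\nu$ can be compared with Ref. 1 without knowing $N_c$. That analysis uses the hopping temperature $T_0\propto1/\epsilon\xi$, where $\epsilon$ is the dielectric constant, and a magnetoresistance coefficient $\gamma\propto\xi^4T_0^{3/2}$. It reports $\gamma\propto T_0^{\delta}$ with $\delta=0.094\pm0.005$. Eliminating $\gamma$ and $T_0$ gives

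$$\epsilon\propto\xi^{(5+2\delta)/(3-2\delta)}=\xi^{1.845\pm0.010}. \tag{25}$$

This effective ratio $\zeta/\nu$ satisfies the inequality and falls slightly short of equality, which would require $\delta=1/6$. The error is only that of the published fit. The shortfall could reflect systematic errors in the hopping analysis, or the Coulomb interaction [18].

The proofs have definite limits. They concern independent carriers, they use the Lorentzian component of the disorder, and they bound the decay length of the averaged amplitude rather than the typical one. They apply to any transition in the model but do not establish that one exists. We have not proved $\nu_\ell=\nu$, so the lower bound on $\zeta$ is conditional, whereas Eqs. (4)–(6) are not.

In summary, we have shown that the true localization length of a randomly doped lattice diverges at the MIT with $\nu\ge2/3$, uniformly in the compensation and without a finite-size-scaling assumption. The dielectric susceptibility equals $e^2\rho\ell^2$ up to a term that stays bounded at the transition, and $\zeta\le2\nu$. Within this model, an exponent as small as $\nu=0.33$ can only describe a crossover.

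---

[1] M. Watanabe, K. M. Itoh, Y. Ootuka, and E. E. Haller, Phys. Rev. B **62**, R2255 (2000); arXiv:cond-mat/0005320.

[2] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[3] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[4] B. Kramer, Phys. Rev. B **47**, 9888 (1993).

[5] F. Pázmándi, R. T. Scalettar, and G. T. Zimányi, Phys. Rev. Lett. **79**, 5130 (1997).

[6] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Commun. Math. Phys. **120**, 501 (1989).

[7] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001); arXiv:math-ph/9910022.

[8] K. M. Itoh, M. Watanabe, Y. Ootuka, E. E. Haller, and T. Ohtsuki, J. Phys. Soc. Jpn. **73**, 173 (2004).

[9] K. Slevin and T. Ohtsuki, New J. Phys. **16**, 015012 (2014); arXiv:1307.4483.

[10] Y. Harashima and K. Slevin, Phys. Rev. B **89**, 205108 (2014); E. G. Carnio, N. D. M. Hine, and R. A. Römer, *ibid.* **99**, 081201 (2019).

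[11] Y. Imry, Y. Gefen, and D. J. Bergman, in *Anderson Localization*, edited by Y. Nagaoka and H. Fukuyama (Springer, Heidelberg, 1982); A. Kawabata, J. Phys. Soc. Jpn. **53**, 318 (1984).

[12] M. V. Feigel'man, D. A. Ivanov, and E. Cuevas, New J. Phys. **20**, 053045 (2018); arXiv:1711.05972.

[13] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[14] See, for example, A. Klein, O. Lenoble, and P. Müller, Ann. Math. **166**, 549 (2007). Positivity and symmetry follow from the cyclicity of the trace per unit volume.

[15] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[16] G. M. Graf, J. Stat. Phys. **75**, 337 (1994).

[17] J. Y. Yan, X. Guo, R. Bhandia, T. F. Rosenbaum, N. Drichko, and N. P. Armitage, arXiv:2606.21648.

[18] W. L. McMillan, Phys. Rev. B **24**, 2739 (1981).
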